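\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Si}{\Sigma}
\newcommand{\pSi}{{\partial\Sigma}}
\newcommand{\MM}{\mathcal M}
\newcommand{\Sym}{\mathcal S}
\newcommand{\KK}{\mathcal K}
\newcommand{\WW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\png}{\partial_{\nu_g}}
\newcommand{\na}{\nabla}
\newcommand{\dd}{\mathrm d}
\newcommand{\Eh}{E_{1/2}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
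\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title[The flow to free boundary minimal surfaces]{A short existence proof for the flow to free boundary minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rupflin, Struwe and Wright coupled the Plateau flow to an evolution of the domain metric. They proved that finite energy data give rise to a weak solution which exists until the metric degenerates and which is smooth except at finitely many times, where minimal discs bubble off. We give a short new proof of this theorem. It rests on the observation that the nearest point projection of the harmonic extension satisfies a linear boundary condition. As a result, one linear estimate yields both short time existence and local regularity, and the bubbles are obtained as smooth limits along a subsequence of any sequence approaching a singular time.
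\end{abstract}

\maketitle

\section{Introduction}

\subsection{Half-harmonic maps}
Let $\Si$ be a compact connected orientable surface with non-empty boundary, other than the disc. Let $N\subset\R^n$ be a smooth closed submanifold, possibly disconnected. We fix a map $\pi\in C_c^\infty(\R^n;\R^n)$ which agrees near $N$ with the nearest point projection. For $p\in N$, the orthogonal projection onto $T_pN$ is then $P_p=\dd\pi(p)$.

For a metric $g$ on $\Si$ and a function $u$ on $\pSi$, we write $u_g$ for the $g$-harmonic extension of $u$ and $\nu_g$ for the outer unit normal. The half-energy is
\[
\Eh(u,g)=\frac12\int_\Si\abs{\dd u_g}_g^2\,\dd A_g .
\]
Its critical points in $H^{1/2}(\pSi;N)$, for fixed $g$, are the half-harmonic maps of Da Lio--Rivi\`ere \cite{DR} and Da Lio--Pigati \cite{DP}. They solve $P_u\png u_g=0$. Such a map gives a (branched) minimal surface with free boundary on $N$ if it is non-constant and if $u_g$ is weakly conformal. The latter means that the stress-energy tensor
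\[
k(u_g,g)=u_g^*g_{\R^n}-\tfrac12\abs{\dd u_g}_g^2\,g
\]
vanishes.

\subsection{Gradient flow}
On the disc, the gradient flow of the half-energy was studied by Wettstein \cite{W} by means of fractional calculus, and by Struwe \cite{S} by means of harmonic extensions. See also Koch--Melcher \cite{KM} for rough data on Euclidean space. On other surfaces the conformal structure has to move as well. Building on the Teichm\"uller harmonic map flow of Rupflin--Topping \cite{RT}, Rupflin, Struwe and Wright \cite{RSW} therefore introduced the system
\begin{equation}\label{eq:flow}
\pt u=-P_u\png u_g,\qquad \pt g=\tfrac12P^H_g\big(k(u_g,g)\big).
\end{equation}
Here $g$ belongs to the set $\MM$ of smooth metrics with geodesic boundary which are hyperbolic or, if $\Si$ is a cylinder, flat with unit area. The operator $P_g^H$ is the $L^2(\Si,g)$-orthogonal projection of symmetric $2$-tensors onto the horizontal space
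\[
H(g)=\{h:\ \tr_gh=0,\ \ \Div_gh=0,\ \ h(\nu_g,\cdot)=0\text{ on }T\pSi\}.
\]

As in \cite{RSW}, a weak solution on $[0,T)$ consists of a curve $g$ in $\MM$ and maps $u(t)\in H^{1/2}(\pSi;N)$ with the following properties. The curve $g$ is continuous in $H^3$ and satisfies its equation at almost every time. The maps have bounded half-energy, satisfy $\pt u\in L^2_{loc}([0,T);L^2(\pSi))$, and solve their equation in the sense of distributions.

We let $\inj(g)$ be half the length of the shortest non-contractible loop in the double of $(\Si,g)$. The definition in \cite{RSW}, which uses loops and arcs in $\Si$, differs from this by a factor of at most $2$.

\subsection{Main results}
Let $\HH=\{z=x+iy:y\ge0\}$. By a \emph{minimal disc} we mean a non-constant, bounded, smooth, harmonic and weakly conformal map $\omega\colon\HH\to\R^n$ of finite energy such that $\omega\in N$ and $P_\omega\p_y\omega=0$ on $\p\HH$; compare Remark \ref{rmk:disc}. Our purpose is to give a short proof of the main theorem of \cite{RSW}, in the following form.

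\begin{thm}\label{thm:1}
There is $\eps_0=\eps_0(N)>0$ with the following property. For all $g_0\in\MM$ and $u_0\in H^{1/2}(\pSi;N)$, the system \eqref{eq:flow} has a weak solution $(u,g)$ with these initial data and with non-increasing energy on an interval $[0,T_\infty)$, where either $T_\infty=\infty$ or $\inj(g(t))\to0$ as $t\uparrow T_\infty$. Moreover:
\begin{enumerate}
\item Except at finitely many singular times $T_i\in(0,T_\infty)$, the solution is smooth for $t>0$ and satisfies
\begin{equation}\label{eq:decay}
\frac{\dd}{\dd t}\Eh(u,g)=-\norm{P_u\png u_g}_{L^2(\pSi,g)}^2-\frac14\norm{P_g^H(k(u_g,g))}_{L^2(\Si,g)}^2 .
\end{equation}
\item The curve $g$ is locally Lipschitz on $[0,T_\infty)$ with respect to every $C^m$-norm.
\item For each $i$ there is a finite non-empty set $Z_i\subset\pSi$ such that $u_g(t)\to u_g(T_i)$ weakly in $H^1(\Si)$ and in $C^\infty_{loc}(\Si\setminus Z_i)$ as $t\uparrow T_i$. At time $T_i$ the energy drops by at least $\eps_0\,\#Z_i$.

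At every $p\in Z_i$ a minimal disc bubbles off. More precisely, take any boundary chart with values in $\HH$ in which $p=0$ and $g(T_i)$ is Euclidean at $p$, and take any sequence $t_j\uparrow T_i$. Then there are $a_j\to0$ in $\p\HH$ and $r_j\to0$ such that a subsequence of $u_g(a_j+r_jz,t_j)$ converges in $C^\infty_{loc}(\HH)$ to a minimal disc of energy at least $\eps_0$.
\end{enumerate}
\end{thm}

Part (3) is somewhat more precise than the result in \cite{RSW}, where the bubbles are weak $H^{3/2}_{loc}$-limits along suitably chosen times. As in \cite{RSW}, uniqueness is not part of the statement. The asymptotic result of \cite{RSW} also follows quickly for this solution.

\begin{thm}\label{thm:2}
Suppose that the solution from Theorem \ref{thm:1} is global, that $\inf_t\inj(g(t))>0$, and that
\[
\lim_{r\to0}\ \limsup_{t\to\infty}\ \sup_{p\in\pSi}\int_{B_r^{g(t)}(p)}\abs{\dd u_g}_g^2\,\dd A_g=0 .
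\]
Then there are times $t_j\to\infty$ and diffeomorphisms $f_j$ such that $(u(t_j)\circ f_j,f_j^*g(t_j))$ converges smoothly to a pair $(u^*,g^*)\in C^\infty(\pSi;N)\times\MM$ for which $u^*$ is half-harmonic and $u^*_{g^*}$ is weakly conformal.
\end{thm}

The main obstacle in \eqref{eq:flow} is the projection $P_u$, which makes the equation for the map look degenerate and quasilinear. We remove it by a change of unknown. If $U=u_g$, then $V=\pi(U)$ has trace $u$ and normal derivative $P_u\png U$. Hence
\begin{equation}\label{eq:key}
\Delta_gV=g^{ab}\,\dd^2\pi(U)(\p_aU,\p_bU)\ \text{ in }\Si,\qquad \pt V+\png V=0\ \text{ on }\pSi .
\end{equation}
The boundary condition is now linear and non-degenerate, and the nonlinearity is of lower order. Both equations are local, so $V$ can be multiplied by cut-off functions. One estimate for the linear problem then gives short time existence, and also shows that a local gradient bound controls all higher derivatives. The rest follows by scaling and a local energy estimate.

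This replaces the regularisation, the Galerkin scheme, the time discretisation and the contraction arguments of \cite{RSW}, as well as the hierarchy of nonlinear estimates of half-integer order and the commutator bounds behind it. We also do not need the Lipschitz estimates for $P_g^H$ from \cite{R} or the bubbling analysis from \cite{S}, both of which are used in \cite{RSW}. The cylinder requires no separate treatment.

Several ingredients come from earlier work. The closest precursor of \eqref{eq:key} is the Dirichlet problem for the signed distance from $U$ to $N$, which Struwe \cite[Section 3]{S} uses to estimate the normal part of $\png U$. The overall scheme of small energy regularity, approximation of the data and restarting is that of \cite{S85}. From \cite{RSW} we take the passage to the double and the form of the local energy estimate. Our control of horizontal curves is in the spirit of \cite{R,RT2}. All of these steps are proved below.

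\medskip
\textbf{Outline of the paper.} In Section \ref{sect:short} we derive short time existence from one lemma about the metric and one about the map. These are proved in Sections \ref{sect:metric} and \ref{sect:map}. Section \ref{sect:reg} contains the regularity theory and the proof of Theorem \ref{thm:1}, and Section \ref{sect:asym} the proof of Theorem \ref{thm:2}. The appendix lists the standard estimates that we use.

\section{Short time existence of solutions}\label{sect:short}

\subsection{Set-up}
Let $\bar g$ be the initial metric in Theorem \ref{thm:1}. In Fermi coordinates along $\pSi$ it equals $\dd y^2+\cosh^2\!y\,\dd x^2$ or $\dd y^2+\dd x^2$, and so is even in $y$. These coordinates give the double $\hat\Si$ a smooth structure for which the reflection $\sigma$ and the doubled metric are smooth.

Let $\Sym$ be the Fr\'echet space of smooth $\sigma$-invariant symmetric $2$-tensors on $\hat\Si$, which we identify with their restrictions to $\Si$. Let $\Sym^+$ be the set of metrics in $\Sym$. For each of them $\pSi$ is geodesic, being the fixed point set of an isometry. A \emph{smooth solution} of \eqref{eq:flow} is always understood to take values in $C^\infty(\pSi;N)\times(\MM\cap\Sym)$.

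Norms, covariant derivatives $\na$ and balls $B_r(p)$ refer to $\bar g$ unless another metric is indicated. Constants may depend on $N$, $\pi$ and $\bar g$. We set
\[
[g]_m=\norm g_{C^m}+\norm{g^{-1}}_{C^0},
\]
and take the supremum over time if $g$ is a curve of metrics. An object \emph{depends smoothly on $g$} if, near each metric, it is a smooth function of $g$ with respect to some $C^l$-norm.

\subsection{Two lemmas}
For the metric component we use the following.

\begin{lemma}\label{lemma:proj}
For $g\in\Sym^+$ we have $H(g)\subset\Sym$. For every $m\ge1$ the operator $P_g^H\colon L^2\to H^m$ depends smoothly on $g\in\Sym^+$, and
\begin{equation}\label{est:tame}
\norm{P_g^Hk}_{H^m}\le C(m,[g]_1)\,\norm g_{H^m}\norm k_{L^1}.
\end{equation}
\end{lemma}

For the map component, we consider the linear problem behind \eqref{eq:key} on a compact connected surface $S$ with non-empty boundary. For functions on $\p S\times[0,T]$ we set
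\[
\norm v_{X_m}=\norm v_{L^\infty([0,T];H^m(\p S))}+\norm v_{L^2([0,T];H^{m+1/2}(\p S))}.
\]

\begin{lemma}\label{lemma:lin}
Let $T\le1$ and $v_0\in C^\infty(\p S)$. Let the metric $g$ and the function $f$ on $S$, and the function $b$ on $\p S$, be continuous from $[0,T]$ to $C^\infty$. Then the problem
\begin{equation}\label{eq:lin}
\Delta_gV=f\ \text{ in }S,\qquad \pt V+\png V=b\ \text{ on }\p S,\qquad V(0)|_{\p S}=v_0
\end{equation}
has a unique solution $V\in C^0([0,T];C^\infty(S))$ with trace $v\in C^1([0,T];C^\infty(\p S))$. For $m\ge1$ and $C=C(S,m,[g]_{m+1})$ we have
\begin{equation}\label{est:lin}
\norm v_{X_m}\le C\big(\norm{v_0}_{H^m(\p S)}+\norm f_{L^2_tH^{m-1}(S)}+\norm b_{L^2_tH^{m-1/2}(\p S)}\big).
\end{equation}
\end{lemma}

We need only one estimate for the nonlinearity. Let $U$ be $g$-harmonic on $\Omega$, where $\Omega$ is $\Si$ or a half-disc. Then $\Delta_g\pi(U)$ is given by the formula in \eqref{eq:key}, so Moser's inequality \eqref{est:Moser2} yields
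\begin{equation}\label{est:nonlin}
\norm{\Delta_g\pi(U)}_{H^{m-1}(\Omega)}\le C\big(m,\Omega,[g]_m,\norm U_{C^1(\Omega)}\big)\big(1+\norm U_{H^m(\Omega)}\big).
\end{equation}

\begin{rmk}\label{rmk:time}
Both $u_g$ and $P_g^H$ depend smoothly on $g$. So if $(u,g)$ is of class $C^l$ in time, with values in $C^\infty$, then so is the right hand side of \eqref{eq:flow}. Every solution which is continuous with values in $C^\infty$ is therefore smooth. This applies in particular to concatenations of smooth solutions, and to their limits in $C^0_tC^\infty$.
\end{rmk}

\subsection{The fixed point argument}

\begin{prop}\label{prop:short}
For $u_0\in C^\infty(\pSi;N)$ and $g_0\in\MM\cap\Sym$, there is a smooth solution of \eqref{eq:flow} with these initial data on some interval $[0,T]$, $T>0$.
\end{prop}

\begin{proof}
We work in the Fr\'echet space $C^0([0,T];C^\infty(\pSi;\R^n)\times\Sym)$, where $T\le1$. Fix $\delta>0$ such that $\norm{\gamma-g_0}_{C^3}\le\delta$ implies $\gamma\ge\frac12g_0$. For constants $A_m,L_m$ to be chosen, let $\KK$ be the set of pairs $(v,\gamma)$ such that, for all $t$ and all $m\ge2$,
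\[
\norm{\gamma(t)-g_0}_{C^3}\le\delta,\qquad \norm{\gamma(t)}_{H^m}\le e^{L_mt}\norm{g_0}_{H^m},\qquad \norm v_{X_m}\le A_m .
\]
This set is closed and convex, and it contains $(0,g_0)$. We define $\Psi(v,\gamma)=(u,g)$ as follows. The metric is
\[
g(t)=g_0+\frac12\int_0^tP^H_\gamma\big(k(v_\gamma,\gamma)\big)\,\dd t' ,
\]
and $u$ is the trace of the solution $V$ of
\begin{equation}\label{eq:fix}
\Delta_\gamma V=\Delta_\gamma\pi(v_\gamma)\ \text{ in }\Si,\qquad \pt V+\p_{\nu_\gamma}V=0\ \text{ on }\pSi,\qquad V(0)|_\pSi=u_0 .
\end{equation}

\emph{Step 1: $\Psi$ has a fixed point.}
Let $C_0$ be the constant in \eqref{est:lin} for $m=2$, which depends only on $g_0$ and $\delta$. Set $A_2=C_0\norm{u_0}_{H^2}+1$. Since $H^2(\pSi)\subset C^{1,1/2}(\pSi)$, elliptic estimates bound $v_\gamma(t)$ in $C^1(\Si)\cap H^2(\Si)$ in terms of $A_2$, $g_0$ and $\delta$.

By \eqref{est:tame} there are thus constants $L_m$, depending only on these data and on $m$, with $\norm{\pt g}_{H^m}\le L_m\norm\gamma_{H^m}$. With this choice of $L_m$, integration gives
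\[
\norm{g(t)-g_0}_{H^m}\le(e^{L_mt}-1)\norm{g_0}_{H^m}.
\]
As $H^5\subset C^3$, the curve $g$ satisfies the conditions defining $\KK$ if $T$ is small. By \eqref{est:lin} and \eqref{est:nonlin} we also have $\norm u_{X_2}\le C_0\norm{u_0}_{H^2}+CT^{1/2}\le A_2$ for small $T$. We fix such a $T$. For $m\ge3$ the same two estimates and \eqref{est:Dir} give
\[
\norm u_{X_m}\le C\big(1+\norm{v_\gamma}_{L^2_tH^m(\Si)}\big)\le C_m(1+A_{m-1}),
\]
where $C_m$ does not depend on $A_3,A_4,\dots$. Setting $A_m=C_m(1+A_{m-1})$ recursively, we obtain $\Psi(\KK)\subset\KK$.

The equations for $u$ and $g$ now bound $\pt u$ and $\pt g$ in every $C^m$, uniformly on $\KK$. So $\Psi(\KK)$ is relatively compact by the Arzel\`a--Ascoli theorem. If $(v_j,\gamma_j)\to(v,\gamma)$ in $\KK$, then every limit point of $\Psi(v_j,\gamma_j)$ solves the equations defining $\Psi(v,\gamma)$. Their solution is unique, so $\Psi$ is continuous. The Schauder--Tychonoff theorem provides a fixed point $(u,g)$.

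\emph{Step 2: the fixed point solves \eqref{eq:flow}.}
The tensor $h=\pt g$ is trace-free and divergence-free. Hence the area form is constant in time. So is the Gauss curvature, because $2\pt K_g=\Div_g\Div_gh-\Delta_g\tr_gh-K_g\tr_gh$. Thus $g(t)\in\MM$.

After shortening the interval, $u$ stays in a tubular neighbourhood of $N$ on which $\pi$ is the nearest point projection. Let $U=u_g$ and $w=u-\pi(u)$. Then $w$ is the gradient of $\frac12\dist(\cdot,N)^2$ at $u$, and it is orthogonal to the range $T_{\pi(u)}N$ of $\dd\pi(u)$. By \eqref{eq:fix} we have $V=\pi(U)+w_g$, so
\begin{equation}\label{eq:w}
\pt u=-\dd\pi(u)\png U-\png w_g .
\end{equation}
It follows that $\frac12\pt\abs w^2=w\cdot\pt u=-w\cdot\png w_g$, and therefore
\[
\frac{\dd}{\dd t}\int_\pSi\abs w^2\,\dd s_g\le-2\int_\Si\abs{\dd w_g}_g^2\,\dd A_g+C\int_\pSi\abs w^2\,\dd s_g .
\]
Since $w(0)=0$, we get $w\equiv0$. So $u$ takes values in $N$, and \eqref{eq:w} is the first equation of \eqref{eq:flow}. The solution is smooth by Remark \ref{rmk:time}.
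\end{proof}

\section{Analysis of the metric component}\label{sect:metric}

\subsection{The horizontal projection}
For $g\in\Sym^+$, let $\hat H(g)$ be the space of trace-free, divergence-free symmetric $2$-tensors on $\hat\Si$, and let $\hat P_g$ be the $L^2(g)$-orthogonal projection onto it. The elements of $\hat H(g)$ are the real parts of holomorphic quadratic differentials $\phi\,\dd z^2$. By the Riemann--Roch theorem, $\dim\hat H(g)$ is thus finite and independent of $g$; see \cite{T}.

Near a point of $\pSi$, choose an isothermal coordinate in which $\sigma$ is complex conjugation. The boundary condition in the definition of $H(g)$ says that $\phi$ is real on the real axis. By Schwarz reflection, $H(g)=\hat H(g)\cap\Sym$. Since $\hat P_g$ commutes with $\sigma^*$, it follows that $P_g^Hk=\hat P_g\hat k$, where $\hat k\in L^2(\hat\Si)$ is the $\sigma$-invariant extension of $k$.

\begin{proof}[Proof of Lemma \ref{lemma:proj}]
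The operator $\mathcal D_gh=(\Div_gh,\dd\tr_gh)$ on $\hat\Si$ has injective symbol, because in two dimensions a trace-free symmetric tensor with a non-trivial kernel vanishes. We write
\[
\mathcal D_gh=a\na h+c\,h,
\]
where $a$ is a smooth function of $(x,g)$ and $c$ is a smooth function of $(x,g,\na g)$. Below, constants depend on $m$ and $[g]_1$. Freezing the coefficients gives the elliptic estimates
\begin{equation}\label{est:ell}
\norm h_{W^{1,q}}\le C\big(\norm{a\na h}_{L^q}+\norm h_{L^q}\big),\qquad q=2,4 .
\end{equation}
Let $h=P_g^Hk$, so that $a\na h=-c\,h$. From \eqref{est:ell} and the embeddings $H^1\subset L^4$ and $W^{1,4}\subset L^\infty$ we get $\norm h_{L^\infty}\le C\norm h_{L^2}$. Since also
\begin{equation}\label{est:dual}
\norm h_{L^2(\Si,g)}^2=\langle h,k\rangle_{L^2(\Si,g)}\le\norm h_{L^\infty(\Si,g)}\norm k_{L^1(\Si,g)},
\end{equation}
we find that $\norm h_{L^\infty}\le C\norm k_{L^1}$.

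We now differentiate the equation $m-1$ times. This expresses $a\na(\na^{m-1}h)$ as a sum of terms $\na^i\tilde c\,\na^jh$ with $i+j\le m-1$, where each $\tilde c$ is a smooth function of $(x,g,\na g)$. By \eqref{est:ell}, applied to $\na^{m-1}h$, and by \eqref{est:Moser1} and \eqref{est:Moser2},
\[
\norm h_{H^m}\le C\norm h_{H^{m-1}}+C\norm g_{H^m}\norm h_{L^\infty}.
\]
Induction on $m$ gives \eqref{est:tame}.

For the smooth dependence we use the argument of Kodaira and Spencer \cite{KS}. The operator $\mathcal L_gh=\mathcal D_g^*\mathcal D_gh+(\tr_gh)g$ is elliptic, non-negative and self-adjoint on $L^2(g)$, and its kernel is $\hat H(g)$. Given $g_1\in\Sym^+$, choose a circle $\Gamma\subset\mathbb C$ about $0$ such that all non-zero eigenvalues of $\mathcal L_{g_1}$ lie outside it. For $g$ near $g_1$, the operator
\[
\Pi_g=\frac1{2\pi i}\oint_\Gamma(\zeta-\mathcal L_g)^{-1}\,\dd\zeta\colon H^l\to H^{l+2}
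\]
depends smoothly on $g$. It is the orthogonal projection onto the sum of the eigenspaces with eigenvalue inside $\Gamma$. Its rank is locally constant, and so equals $\dim\hat H(g_1)=\dim\hat H(g)$. Hence $\Pi_g=\hat P_g$. As $l\ge0$ is arbitrary, $\hat P_g=(\hat P_g)^m\colon L^2\to H^{2m}$ depends smoothly on $g$.
\end{proof}

\subsection{Control of the metric along the flow}

\begin{lemma}\label{lemma:control}
For $\iota,\bar E>0$ there is $\tau=\tau(\iota,\bar E)\in(0,1]$ such that the following holds. Let $(u,g)$ be a smooth solution with energy at most $\bar E$ on an interval $I$ of length at most $\tau$, and suppose that $\inj(g(t_0))\ge\iota$ for some $t_0\in I$. Then on $I$, for all $m$,
\[
[g]_m+\norm{\pt g}_{C^m}\le C\big(m,\iota,\bar E,[g(t_0)]_{m+2}\big).
\]
\end{lemma}

\begin{proof}
As long as $\inj(g)\ge\iota/2$, every ball of radius $\iota/2$ in $(\hat\Si,g)$ is a standard hyperbolic or Euclidean ball. Cauchy's estimates then give $\abs h_g+\abs{\na^gh}_g\le C(\iota)\norm h_{L^2(\Si,g)}$ for $h\in H(g)$. Together with \eqref{est:dual} this shows that
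\begin{equation}\label{est:speed}
\abs{\pt g}_g+\abs{\na^g\pt g}_g\le C_1=C_1(\iota,\bar E).
\end{equation}
Choose $\tau$ with $e^{C_1\tau}\le2$. Integrating \eqref{est:speed} from $t_0$, we get $\frac12g(t_0)\le g\le2g(t_0)$ and hence $\inj(g)\ge\iota/\sqrt2$. By continuity, these bounds hold on all of $I$.

The time derivative of the Christoffel symbols is bounded by $C\abs{\na^g\pt g}_g$, so $[g]_1$ is bounded on $I$. Now \eqref{est:tame} gives $\norm{\pt g}_{H^{m+2}}\le C\norm g_{H^{m+2}}$. The claim follows from Gronwall's lemma and the embedding $H^{m+2}\subset C^m$.
\end{proof}

\section{Analysis of the map component}\label{sect:map}

We solve \eqref{eq:lin} with the theorem of Lions stated in the appendix. This is a standard approach to dynamic boundary conditions, see for instance \cite{AES}. For the regularity we use Angenent's device \cite{A} of introducing a parameter, which here is a translation along the boundary.

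\begin{proof}[Proof of Lemma \ref{lemma:lin}]
Let $W$ solve $\Delta_gW=f$ with zero trace. By \eqref{est:Dir} and the trace theorem, $\norm{\png W}_{H^{m-1/2}}\le C\norm f_{H^{m-1}}$. Subtracting $W$ from $V$, we may therefore assume that $f=0$. The problem becomes
\begin{equation}\label{eq:DN}
\pt v+\Lambda_gv=b,\qquad v(0)=v_0,\qquad\text{where }\Lambda_gv=\png v_g .
\end{equation}

Fix a vector field $Y$ on $S$ which along $\p S$ is tangential and nowhere zero, and let $\psi_s$ be its flow. Parametrise $\p S$ so that $Y=\p_x$, and pair $H^{-1/2}(\p S)$ with $H^{1/2}(\p S)$ by means of the measure $\dd x$. Fix also a smooth function $\beta\ge0$ on $S$ which vanishes exactly on $\p S$, and let $\chi=(\abs Y_g^2+\beta)^{-1/2}$. Then $\dd x=\chi\,\dd s_g$, so
\[
\langle\Lambda_gv,w\rangle=\int_S\langle\dd v_g,\dd(\chi w_g)\rangle_g\,\dd A_g .
\]
This formula shows that $\Lambda_g\colon H^{1/2}\to H^{-1/2}$ is a smooth function of $g\in C^1$, with each derivative bounded in terms of $[g]_1$. With Young's inequality and \eqref{est:L4} it also gives
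\[
\langle\Lambda_gv,v\rangle\ge c\norm{v_g}_{H^1(S)}^2-C\norm{v_g}_{L^2(S)}^2\ge c'\norm v_{H^{1/2}}^2-C'\norm v_{L^2}^2 .
\]
By Lions' theorem, $\mathcal A_gv=(\pt v+\Lambda_gv,v(0))$ defines an isomorphism from $\WW=L^2_tH^{1/2}\cap H^1_tH^{-1/2}$ onto $L^2_tH^{-1/2}\times L^2$. The unique solution $v\in\WW$ of \eqref{eq:DN} satisfies
\begin{equation}\label{est:X0}
\norm v_{X_0}\le C([g]_1)\big(\norm{v_0}_{L^2}+\norm b_{L^2_tH^{-1/2}}\big).
\end{equation}

Invariance under diffeomorphisms gives $v\circ\psi_s=\mathcal A_{\psi_s^*g}^{-1}(b\circ\psi_s,v_0\circ\psi_s)$. The right hand side is a smooth function of $s$ with values in $\WW$. So $\p_x^jv\in\WW\subset C^0_tL^2$ for every $j$, and then $v\in C^1_tC^\infty$ by the equation. Differentiating $j$ times at $s=0$, we obtain
\[
(\pt+\Lambda_g)\p_x^jv=\p_x^jb-\sum_{l=1}^j\binom jl\Big(\p_s^l\big|_{s=0}\Lambda_{\psi_s^*g}\Big)\p_x^{j-l}v .
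\]
For $j\le m$, the operators in the sum are bounded from $H^{1/2}$ to $H^{-1/2}$ in terms of $[g]_{m+1}$. Applying \eqref{est:X0} to $\p_x^jv$ for $j=0,\dots,m$ in turn proves \eqref{est:lin}.
\end{proof}

\section{Higher regularity and long-time existence of solutions}\label{sect:reg}

We call a smooth solution on a bounded interval \emph{controlled} if its energy is bounded and if $[g]_m+\norm{\pt g}_{C^m}$ is bounded for each $m$. Constants in statements about controlled solutions may depend on these bounds. We write $U=u_g$ and
\[
\mu_t=\tfrac12\abs{\dd U(t)}_{g(t)}^2\,\dd A_{g(t)} .
\]
By the maximum principle, $\abs U\le R:=\max_{q\in N}\abs q$. The main estimate of this section is the following.

\begin{prop}\label{prop:eps}
There is $\eps_0>0$, depending only on $N$, with the following property. Let $(u,g)$ be a controlled solution on $[t_0-r,t_0]$, where $r\le1$. Suppose that $p\in\Si$ satisfies $\mu_t(B_r(p))\le\eps_0$ for all $t$ in this interval. Then
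\[
\abs{\na^mU(p,t_0)}\le C_mr^{-m}\qquad\text{for all }m\ge1 .
\]
\end{prop}

\subsection{Proof of Proposition \ref{prop:eps}}
We work in coordinates and use Euclidean norms and derivatives. For $z_0\in\HH$ let
\[
D_r(z_0)=\{z\in\HH:\abs{z-z_0}\le r\},\qquad Q_r(z_0,t_0)=D_r(z_0)\times[t_0-r,t_0].
\]
A \emph{local solution} on such a cylinder consists of a smooth map $U$ with $\abs U\le R$ and a smooth time-dependent metric $g$ with eigenvalues in $[\frac12,2]$, such that
\[
\Delta_gU=0,\qquad\text{and}\qquad U\in N,\quad\pt U=-P_U\png U\quad\text{on }\p\HH .
\]
No equation is imposed on $g$. For $a\in\p\HH$ and $\rho>0$, composing $U$ and the coefficients of $g$ with $(z,t)\mapsto(a+\rho z,t_0+\rho t)$ gives another local solution. This rescaling preserves the energy.

\begin{lemma}\label{lemma:grad}
Let $(U,g)$ be a local solution on $Q_1(z_0,0)$ with $\abs{\na U}\le2$. Then for $l\ge1$ the norm $\norm{U(\cdot,0)}_{C^l(D_{1/16}(z_0))}$ is bounded in terms of $l$, $N$ and $[g]_{l+2}$.
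\end{lemma}

\begin{proof}
If $\operatorname{Im}z_0\ge\frac18$, this follows from interior elliptic estimates. Otherwise we translate so that $\operatorname{Re}z_0=0$ and write $D_r=D_r(0)$. Then $D_{1/16}(z_0)\subset D_{1/4}$ and $D_{7/8}\subset D_1(z_0)$. We regard $D_{7/8}$ as a subset of the cylinder $S=(\R/4\mathbb Z)\times[0,1]$. Using a cut-off function to interpolate with the flat metric, we extend $g$ from $D_{3/4}$ to $S$.

Suppose that, for some $m\ge1$,
\begin{equation}\label{eq:ind}
U\text{ is bounded in }L^2([-r,0];H^m(D_r))\text{ for every }r<\tfrac34 .
\end{equation}
For $m=1$ this holds by assumption. Given $r<r'<\frac34$, choose a smooth function $\eta$ on $S\times[-1,0]$ which is supported in $Q_{r'}(0,0)$ and equals $1$ on $Q_r(0,0)$. By \eqref{eq:key}, the function $V=\eta\,\pi(U)$ solves \eqref{eq:lin} with zero data at time $-1$ and with
\[
f=\eta\,\Delta_g\pi(U)+2\langle\dd\eta,\dd(\pi(U))\rangle_g+\pi(U)\Delta_g\eta,\qquad b=(\pt\eta+\png\eta)\,U .
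\]
By \eqref{est:nonlin}, \eqref{est:Moser2} and the trace theorem,
\[
\norm f_{H^{m-1}(S)}+\norm b_{H^{m-1/2}(\p S)}\le C\big(1+\norm U_{H^m(D_{r'})}\big).
\]
So \eqref{est:lin} bounds the trace of $U$ on $(-r,r)\times[-r,0]$ in $L^\infty_tH^m\cap L^2_tH^{m+1/2}$, for every $r<\frac34$. Since $U$ is harmonic, the local version of \eqref{est:Dir} gives \eqref{eq:ind} with $m+1$ in place of $m$.

We apply this for $m=1,\dots,l+1$. The last step bounds the trace of $U(\cdot,0)$ in $H^{l+1}\subset C^{l,1/2}$ on $(-\frac12,\frac12)$. The claim follows from the boundary Schauder estimates.
\end{proof}

The gradient bound comes from a scaling argument that is familiar from harmonic maps, see Schoen \cite{Sch}.

\begin{lemma}\label{lemma:eps}
There is $\eps_0=\eps_0(N)>0$ such that the following holds. Let $(U,g)$ be a local solution on $Q_1(z_0,0)$ with $\abs{\na^lg}\le1$ for $1\le l\le4$, whose energy on $D_1(z_0)$ is at most $\eps_0$ at all times. Then $\abs{\na U}\le4$ on $Q_{1/2}(z_0,0)$.
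\end{lemma}

\begin{proof}
Write $Q_s=Q_s(z_0,0)$. Let $s\in[0,1]$ maximise $(1-s)\max_{Q_s}\abs{\na U}$, and let $\lambda=\max_{Q_s}\abs{\na U}$ be attained at $(z_1,t_1)$. If $(1-s)\lambda\le2$, the claim follows.

Otherwise $Q_{1/\lambda}(z_1,t_1)\subset Q_{(1+s)/2}$, and on this set $\abs{\na U}\le2\lambda$ by the choice of $s$. We rescale $Q_{1/\lambda}(z_1,t_1)$ to a unit cylinder $Q_1(\tilde z,0)$. As $\lambda>2$, the bounds on the metric are preserved. The rescaled map satisfies $\abs{\na\tilde U}\le2$ and $\abs{\na\tilde U(\tilde z,0)}=1$. By Lemma \ref{lemma:grad} with $l=2$, we have $\abs{\na\tilde U(\cdot,0)}\ge\frac12$ on $D_\rho(\tilde z)$ for some $\rho=\rho(N)>0$. So the energy of $U(\cdot,t_1)$ on $D_1(z_0)$ is at least some $c(N)>0$. This is impossible if $\eps_0<c(N)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eps}]
Take a chart around $p$, with values in $\HH$, from a fixed finite atlas. Compose it with a linear map preserving $\HH$ so that $g(t_0)$ is Euclidean at $p$. Let $\theta>0$ be small, depending only on the bounds for $g$ and $\pt g$. Then $D_{\theta r}(p)\subset B_r(p)$, and rescaling $Q_{\theta r}(p,t_0)$ to unit size gives a local solution as in Lemma \ref{lemma:eps}. Hence Lemma \ref{lemma:grad} applies to the rescaling of $Q_{\theta r/2}(p,t_0)$, and scaling back proves the claim.
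\end{proof}

\subsection{Local energy estimates and general initial data}
Let $(u,g)$ be a smooth solution, let $\vph\colon\Si\to[0,1]$ be Lipschitz, and set $E_\vph(t)=\int\vph\,\dd\mu_t$. We integrate by parts and use $\pt u\cdot\png U=-\abs{\pt u}^2$ to obtain
\begin{equation}\label{eq:Ephi}
\frac{\dd}{\dd t}E_\vph+\int_\pSi\vph\abs{\pt u}^2\,\dd s_g
=-\int_\Si\Big(\pt U\cdot\langle\dd\vph,\dd U\rangle_g+\frac\vph2\langle\pt g,k(U,g)\rangle_g\Big)\dd A_g .
\end{equation}
For $\vph\equiv1$ this is \eqref{eq:decay}. In particular,
\[
d(t_1,t_2):=\int_{t_1}^{t_2}\!\!\int_\pSi\abs{\pt u}^2\,\dd s_g\,\dd t\le\Eh(u(t_1),g(t_1))-\Eh(u(t_2),g(t_2)).
\]

\begin{lemma}\label{lemma:energy}
For a controlled solution and times $t_1<t_2=t_1+\ell$, we have
\[
-d(t_1,t_2)-e\le E_\vph(t_2)-E_\vph(t_1)\le e,
\]
where $e=C\ell+C\norm{\dd\vph}_{L^4}\big(\ell+\ell^{1/2}d(t_1,t_2)^{1/2}\big)$.
\end{lemma}

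\begin{proof}
The function $W=\pt U-(\pt u)_g$ has zero trace. We differentiate the weak form of $\Delta_gU=0$ in time and test with $W$. This gives $\norm W_{H^1}\le C\norm{\pt g}_{L^\infty}\norm{\dd U}_{L^2}\le C$. By \eqref{est:L4} it follows that $\norm{\pt U}_{L^4(\Si)}\le C(1+\norm{\pt u}_{L^2(\pSi)})$. The right hand side of \eqref{eq:Ephi} is thus bounded in absolute value by $C+C\norm{\dd\vph}_{L^4}(1+\norm{\pt u}_{L^2(\pSi)})$. Now integrate in time.
\end{proof}

We will use cut-off functions $\vph_{p,r}$ which equal $1$ on $B_r(p)$, vanish outside $B_{2r}(p)$, and satisfy $\norm{\dd\vph_{p,r}}_{L^4}\le Cr^{-1/2}$.

\begin{rmk}\label{rmk:cont}
By Zorn's lemma, each smooth solution has a smooth continuation forwards in time which cannot be extended further. Suppose that this continuation ends at a finite time $T_*$ and is controlled near $T_*$. Then $u$ cannot stay bounded in every $C^m$ as $t\uparrow T_*$. Otherwise $\pt u$ would also be bounded in every $C^m$, so $(u,g)$ would converge smoothly, and Proposition \ref{prop:short} and Remark \ref{rmk:time} would extend it.
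\end{rmk}

\begin{prop}\label{prop:rough}
For $u_0\in H^{1/2}(\pSi;N)$ and $g_0\in\MM\cap\Sym$, there is a weak solution with these initial data on some interval $[0,T]$, $T>0$. It is smooth for $t>0$ and has non-increasing energy, and $g$ is Lipschitz on $[0,T]$ in every $C^m$.
\end{prop}

\begin{proof}
Choose $u_{0,j}\in C^\infty(\pSi;N)$ with $u_{0,j}\to u_0$ in $H^{1/2}$, see the appendix. Let $(u_j,g_j)$ be a non-extendable smooth solution on $[0,T^j)$ with data $(u_{0,j},g_0)$. By \eqref{eq:decay} and Lemma \ref{lemma:control}, these solutions are controlled on $[0,\min(\tau,T^j))$. Neither $\tau$ nor the bounds depend on $j$.

The harmonic extensions of the initial maps converge in $H^1$. So there is $r\in(0,\tau)$ for which the energy measures satisfy $\mu^j_0(B_{2r}(p))\le\eps_0/2$ for all $p$ and $j$. Lemma \ref{lemma:energy}, applied to $\vph_{p,r}$, gives $T\in(0,r)$, independent of $j$, such that $\mu^j_t(B_r(p))\le\eps_0$ for all $p$ and all $t<\min(T,T^j)$. For these times, Proposition \ref{prop:eps} with radius $t$ yields
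\[
\norm{u_j(t)}_{C^m}\le C_mt^{-m}.
\]
By Remark \ref{rmk:cont} we must have $T^j>T$.

By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^0_{loc}((0,T];C^\infty)$ to a smooth solution $(u,g)$. The metrics $g_j$ are uniformly Lipschitz on $[0,T]$ in each $C^m$, and the $\pt u_j$ are bounded in $L^2(\pSi\times[0,T])$. These bounds pass to the limit and show that $(u,g)$ attains the initial data. Finally, $\Eh(u(t),g(t))\le\lim_j\Eh(u_{0,j},g_0)=\Eh(u_0,g_0)$, and \eqref{eq:decay} holds for $t>0$.
\end{proof}

\subsection{Analysis of finite time singularities}

\begin{prop}\label{prop:sing}
Let $(u,g)$ be a controlled solution on $[t_0,T_*)$ which has no smooth extension beyond $T_*<\infty$. As $t\uparrow T_*$, the metrics converge smoothly to some $g(T_*)\in\MM\cap\Sym$, and the maps converge in $L^2$ to some $u(T_*)\in H^{1/2}(\pSi;N)$. Part {\rm(3)} of Theorem \ref{thm:1} holds at $T_*$.
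\end{prop}

\begin{proof}
The limits exist because $g$ is Lipschitz in each $C^m$, $\pt u\in L^2_tL^2$, and the energy is bounded. Every weak $H^1$-limit point of $U(t)$ is $g(T_*)$-harmonic with trace $u(T_*)$. So $U(t)$ converges weakly to $U(T_*)=u(T_*)_{g(T_*)}$.

\emph{Step 1: the singular set.}
By Lemma \ref{lemma:energy}, $E_\vph(t)$ converges as $t\uparrow T_*$ for every Lipschitz $\vph$. Hence $\mu_t$ converges weakly to a finite measure $\mu$ on $\Si$. The set
\[
Z=\{p\in\Si:\mu(\{p\})\ge\eps_0\}
\]
is finite. It lies in $\pSi$, by the interior estimate for bounded harmonic functions
\begin{equation}\label{est:int}
\abs{\na U(p,t)}\le C/\dist(p,\pSi).
\end{equation}

Let $p\notin Z$. Some closed ball about $p$ has $\mu$-measure less than $\eps_0$. So for small $r$ we have $\mu_t(B_{2r}(p))\le\eps_0$ for all $t\in[T_*-2r,T_*)$. Proposition \ref{prop:eps} then bounds all spatial derivatives of $U$ on $B_r(p)\times[T_*-r,T_*)$. Thus $U(t)\to U(T_*)$ in $C^\infty_{loc}(\Si\setminus Z)$, and $Z\ne\emptyset$ by Remark \ref{rmk:cont}. Away from $Z$, the measure $\mu$ is the energy measure of $U(T_*)$. Therefore
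\[
\lim_{t\uparrow T_*}\Eh(u(t),g(t))-\Eh(u(T_*),g(T_*))=\mu(Z)\ge\eps_0\,\#Z .
\]

\emph{Step 2: rescaling.}
Let $p\in Z$ and $t_j\uparrow T_*$, and take a chart as in Theorem \ref{thm:1}. Fix $\rho>0$ such that $D_\rho=D_\rho(0)$ contains no other point of $Z$. Define $r_j$ and $z_j\in D_\rho$ by
\[
r_j^{-1}=\max_{D_\rho}\abs{\na U(\cdot,t_j)}=\abs{\na U(z_j,t_j)},
\]
using the Euclidean norm of the chart. Then $r_j\to0$ because $\mu$ has an atom at $p$, and $z_j\to0$ by Step 1. Let $a_j=\operatorname{Re}z_j$. By \eqref{est:int} we have $\abs{z_j-a_j}\le Cr_j$.

By the choice of $r_j$, there is a fixed $\theta\in(0,1)$ such that $\mu_{t_j}(B_{2\theta r_j}(q))\le\eps_0/2$ for all $q\in D_{\rho/2}$ and all large $j$. Since $\pt u\in L^2_tL^2$, we also have $d_j:=d(t_j-2r_j,t_j)\to0$. Lemma \ref{lemma:energy}, applied to $\vph_{q,\theta r_j}$, shows that for large $j$
\[
\mu_t(B_{\theta r_j}(q))\le\tfrac12\eps_0+d_j+C(\theta)\big(r_j^{1/2}+d_j^{1/2}\big)\le\eps_0\qquad\text{for }t\in[t_j-2r_j,t_j].
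\]
Proposition \ref{prop:eps} now gives $\abs{\na^mU}\le C_mr_j^{-m}$ on $D_{\rho/2}\times[t_j-r_j,t_j]$.

Choose $s_j\in[t_j-r_j,t_j]$ with $r_j\norm{\pt u(s_j)}_{L^2}^2\le Cd_j$. Along a subsequence,
\[
U(a_j+r_jz,t_j)\to\omega(z)\quad\text{and}\quad U(a_j+r_jz,s_j)\to\tilde\omega(z)\qquad\text{in }C^\infty_{loc}(\HH).
\]
The rescaled metrics converge to the Euclidean one. So both limits are harmonic, bounded and of finite energy, and they map $\p\HH$ into $N$. The map $\omega$ is not constant, since $\abs{\na\omega}=1$ at a limit point of $(z_j-a_j)/r_j$.

\emph{Step 3: the limit is a minimal disc.}
By scaling,
\begin{align*}
\int_{\p\HH}\abs{P_{\tilde\omega}\p_y\tilde\omega}^2\,\dd x&\le C\liminf_jr_j\norm{\pt u(s_j)}_{L^2}^2=0,\\
\int_{\p\HH}\abs{\omega-\tilde\omega}^2\,\dd x&\le C\liminf_jr_j^{-1}\norm{u(t_j)-u(s_j)}_{L^2}^2\le C\lim_jd_j=0 .
\end{align*}
A bounded harmonic function on $\HH$ is determined by its trace. Hence $\omega=\tilde\omega$, and $P_\omega\p_y\omega=0$ on $\p\HH$.

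In particular $\p_x\omega\cdot\p_y\omega=0$ on $\p\HH$, so the holomorphic function $\p_z\omega\cdot\p_z\omega$ is real there. By reflection it extends to an integrable entire function, which must vanish. Thus $\omega$ is weakly conformal.

Finally, if the energy of $\omega$ were at most $\eps_0$, we could apply Lemma \ref{lemma:eps} to the static local solutions $\omega(\lambda z)$. This would give $\abs{\na\omega}\le4/\lambda$ for every $\lambda>0$, and $\omega$ would be constant.
\end{proof}

\begin{rmk}\label{rmk:disc}
Compose $\omega$ with a M\"obius map from the unit disc to $\HH$. Since a point has zero capacity, the trace of the resulting map is weakly half-harmonic on the whole circle. So it is a bubble in the sense of \cite{S} and \cite{RSW}. By \cite{DP}, weakly half-harmonic maps into smooth closed manifolds are smooth, so the bubble is smooth on the closed disc. We do not use this fact.
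\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take the solution from Proposition \ref{prop:rough} and continue it to a non-extendable smooth solution on $(0,T_1)$. If $T_1=\infty$, or if $\inj(g(t))\to0$ as $t\uparrow T_1$, we set $T_\infty=T_1$.

Otherwise there is $\iota>0$ such that $\inj(g(t_0))\ge\iota$ for times $t_0$ arbitrarily close to $T_1$. By Lemma \ref{lemma:control}, the solution is controlled on some interval $[t_0,T_1)$. So Proposition \ref{prop:sing} applies, and we restart from $(u(T_1),g(T_1))$ by Proposition \ref{prop:rough}.

Each restart lowers the energy by at least $\eps_0$. The procedure therefore ends after at most $\Eh(u_0,g_0)/\eps_0$ restarts. At each singular time $u$ is continuous in $L^2$, and $g$ is continuous and Lipschitz from both sides in every $C^m$. Hence the pieces form a weak solution with non-increasing energy which satisfies (1), (2) and (3).
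\end{proof}

\section{Asymptotics}\label{sect:asym}

We use Mumford's compactness theorem in its form for symmetric surfaces, see \cite[Chapter 4]{DHT}. It states that if $g_j\in\MM\cap\Sym$ and $\inf_j\inj(g_j)>0$, then there are diffeomorphisms $f_j$ of $\hat\Si$, commuting with $\sigma$ and preserving $\Si$, such that a subsequence of $f_j^*g_j$ converges smoothly to a metric $g^*\in\MM\cap\Sym$.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Choose $t_j\to\infty$ along which the right hand side of \eqref{eq:decay} tends to zero, and apply Mumford's theorem to $g(t_j)$. For large $j$, the pairs
\[
\big(u(t_j+t)\circ f_j,\ f_j^*g(t_j+t)\big),\qquad t\in[-\tau,0],
\]
are smooth solutions. By Lemma \ref{lemma:control} they are controlled uniformly in $j$. As the energy does not concentrate, Proposition \ref{prop:eps} applies with a fixed radius at every point of $\pSi$. So a subsequence of $u(t_j)\circ f_j$ converges smoothly to a map $u^*$.

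Let $U^*=u^*_{g^*}$ and $k^*=k(U^*,g^*)$. By the choice of $t_j$ and Lemma \ref{lemma:proj}, we have $P_{u^*}\p_{\nu_{g^*}}U^*=0$ and $P^H_{g^*}k^*=0$. The tensor $k^*$ is trace-free, and it is divergence-free because $U^*$ is harmonic. For $Y$ tangent to $\pSi$ we have $k^*(\nu_{g^*},Y)=\p_{\nu_{g^*}}U^*\cdot\dd u^*(Y)=0$. Hence $k^*\in H(g^*)$, and so $k^*=P^H_{g^*}k^*=0$.
\end{proof}

\appendix
\section{Standard estimates}

\subsection{Moser's inequalities}
On a compact surface or a half-disc, for $i+j\le l$ and a smooth function $F$, we have
\begin{align}
\norm{\na^if\,\na^jh}_{L^2}&\le C\big(\norm f_{L^\infty}\norm h_{H^l}+\norm f_{H^l}\norm h_{L^\infty}\big),\label{est:Moser1}\\
\norm{F(\cdot,f)}_{H^l}&\le C(F,l,\norm f_{L^\infty})\big(1+\norm f_{H^l}\big).\label{est:Moser2}
\end{align}
See \cite[Chapter 13, \S3]{Tay}.

\subsection{The Dirichlet problem}
We use the $L^2$, $L^p$ and Schauder estimates for $\Delta_g$ and their local versions, see \cite[Chapters 6, 8, 9]{GT}. In particular, on a compact connected surface $S$ with non-empty boundary and for $m\ge0$,
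\begin{equation}\label{est:Dir}
\norm V_{H^{m+1}(S)}\le C(m,[g]_{m+1})\big(\norm{\Delta_gV}_{H^{m-1}(S)}+\norm V_{H^{m+1/2}(\p S)}\big).
\end{equation}
The map $V\mapsto(\Delta_gV,V|_{\p S})$ is an isomorphism between these spaces and is a smooth function of $g\in C^{m+1}$. Hence so is its inverse. We also have
\begin{equation}\label{est:L4}
\norm{v_g}_{L^4(S)}\le C([g]_1)\norm v_{L^2(\p S)} .
\end{equation}
This follows by duality. If $\Delta_gW=f$ and $W$ has zero trace, then $\int_Sv_gf\,\dd A_g=\int_{\p S}v\,\png W\,\dd s_g$, while $\norm{\png W}_{L^2(\p S)}\le C\norm W_{W^{2,4/3}}\le C\norm f_{L^{4/3}}$.

\subsection{Lions' theorem}
Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be a Gelfand triple of separable Hilbert spaces, and let $T\le1$. Let $\Lambda(t)\colon\mathcal V\to\mathcal V'$ be measurable in $t\in[0,T]$, with
\[
\norm{\Lambda(t)}\le M\qquad\text{and}\qquad\langle\Lambda(t)v,v\rangle\ge M^{-1}\norm v_{\mathcal V}^2-M\norm v_{\mathcal H}^2 .
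\]
For $b\in L^2_t\mathcal V'$ and $v_0\in\mathcal H$, the problem $\pt v+\Lambda v=b$, $v(0)=v_0$ has a unique solution in $L^2_t\mathcal V\cap H^1_t\mathcal V'\subset C^0_t\mathcal H$. It satisfies
\[
\norm v_{L^\infty_t\mathcal H}+\norm v_{L^2_t\mathcal V}\le C(M)\big(\norm{v_0}_{\mathcal H}+\norm b_{L^2_t\mathcal V'}\big).
\]
See \cite[Chapter 3, \S4]{LM}.

\subsection{Density of smooth maps}
The set $C^\infty(\pSi;N)$ is dense in $H^{1/2}(\pSi;N)$, see \cite{BN}. Indeed, a map $u\in H^{1/2}(\pSi;N)$ has vanishing mean oscillation, so its mollifications $u_\delta$ satisfy $\dist(u_\delta,N)\to0$ uniformly. The smooth maps $\pi(u_\delta)$ then take values in $N$ for small $\delta$ and converge to $u$ in $H^{1/2}$.

\end{document}
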